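\documentclass[12pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spanne}{span}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dist}{dist}

\title{On Plichko spaces, Asplund spaces and the interval $[0,\omega_2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that an Asplund generated Banach space is Plichko if and only if it has a projectional skeleton and its dual unit ball contains no copy of $[0,\omega_2]$. Likewise, a Radon--Nikod\'ym compact space is Valdivia if and only if it has a retractional skeleton and contains no copy of $[0,\omega_2]$. Every Asplund generated subspace of a Plichko space, whatever its density, turns out to be generated by $\omega_1$ weakly compact sets. It follows that no scattered Valdivia compactum contains $[0,\omega_2]$, which solves a problem of Kalenda, and that the dual of an Asplund space need not be Plichko. We also show that a Banach space with Valdivia dual unit ball need not be Plichko.
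\end{abstract}

\section{Introduction}

A Banach space is \textit{Plichko} if it has a linearly dense subset on which a norming set of functionals is countably supported. When all functionals are countably supported, the space is \textit{weakly Lindel\"of determined} (WLD). The corresponding compact spaces are the Valdivia and the Corson compacta; the standard reference is \cite{Ksurvey}. By a theorem of Deville and Godefroy \cite{DG}, a single space separates these two classes of compacta: a Valdivia compactum is Corson exactly when it contains no copy of $[0,\omega_1]$.

The next classes in this hierarchy consist of the Banach spaces with a projectional skeleton \cite{Kubis} and of the compacta with a retractional skeleton \cite{KM}. Plichko spaces and Valdivia compacta correspond to commutative skeletons, and a basic problem is to recognize when commutativity can be achieved. The first obstruction found was $[0,\omega_2]$. It has a retractional skeleton, while $C([0,\omega_2])$ is not Plichko \cite{Kord}. One could hope that it plays here the role of $[0,\omega_1]$ in the Deville--Godefroy theorem. Somaglia's work on trees with the coarse wedge topology shows that in general it does not. There is a tree $T$ of height $\omega_1+2$ which has a retractional skeleton and is not Valdivia \cite{S1}, and yet $C(T)$ is Plichko \cite{S2}. Valdivia trees of height less than $\omega_2$ are characterized in \cite{S2}, and a positive result for scattered trees of such height was obtained by Russo and Somaglia \cite{RS}. General criteria for commutativity, expressed through the projections and the induced subspace, are given in \cite{Kskel}.

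We show that $[0,\omega_2]$ is the only obstruction for all Asplund generated spaces and all Radon--Nikod\'ym compacta, in particular for Asplund spaces and scattered compacta. An Asplund generated space $X$ is Plichko if and only if it has a projectional skeleton and $B_{X^*}$ contains no copy of $[0,\omega_2]$.

The necessity of the last condition is specific to this class, since Tychonoff cubes are Valdivia. It comes from a structure theorem. Orihuela, Schachermayer and Valdivia \cite{OSV} and Stegall \cite{Stegall} proved that Radon--Nikod\'ym Corson compacta are Eberlein; correspondingly, Asplund generated WLD spaces are weakly compactly generated, see \cite{Fabian}. This fails for Plichko spaces, and by \cite{HRST} it fails even for Asplund spaces with a norming Markushevich basis. We prove that $\omega_1$ weakly compact sets always suffice, for every Asplund generated subspace of a Plichko space. (The least number of weakly compact sets generating a Banach space was studied in \cite{Aviles}.)

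We answer three questions which, to our knowledge, were open.
\begin{itemize}
\item Kalenda \cite[Problem 1]{Kweb} asked whether a scattered Valdivia compactum can contain $[0,\omega_2]$. It cannot, and we describe all the closed subspaces of scattered Valdivia compacta.
\item The dual of an Asplund space has a projectional resolution of the identity \cite{FG} and a projectional skeleton \cite{Kubis}, but it may fail to be $1$-Plichko \cite{Kbidual,Kskel}. Is it always Plichko? We show that it need not even embed into a Plichko space.
\item A space with Valdivia dual unit ball may fail to be $1$-Plichko \cite{Kball}. Is it always Plichko? We show that it need not even have the separable complementation property.
\end{itemize}

Section 2 collects the tools. The main theorem is stated and proved in Section 3. Section 4 contains its topological version and the first two answers. The third answer, which is independent of the rest, is given in Section 5.

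We work in ZFC, with real Banach spaces and Hausdorff compacta. Dual unit balls carry the weak$^*$ topology, and a \textit{copy} of a compact space is a homeomorphic one. A family of sets \textit{generates} $X$ if its union is linearly dense in $X$. A \textit{$\Sigma$-subspace} of $X^*$ is a set of the form
\[
\Sigma(G)=\{p\in X^*:\ \{g\in G: p(g)\neq0\}\text{ is countable}\},
\]
with $G$ linearly dense in $X$. Thus $X$ is Plichko ($1$-Plichko) when some $\Sigma(G)$ is norming ($1$-norming). A compactum is \textit{Valdivia} if it has a copy in some $\R^I$ in which the countably supported points are dense. It is \textit{Eberlein} if it has a weakly compact copy in some $c_0(I)$.

The space $X$ is \textit{Asplund} if its separable subspaces have separable duals or, equivalently, if $X^*$ has the Radon--Nikod\'ym property. It is \textit{Asplund generated} if some operator from an Asplund space into $X$ has dense range. A compactum $K$ is \textit{Radon--Nikod\'ym} if and only if $C(K)$ is Asplund generated, and it is scattered if and only if $C(K)$ is Asplund; see \cite{Fabian}.

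We call a bounded set $W\subset X$ \textit{weakly null} if $\{w\in W:|p(w)|>\eps\}$ is finite for all $p\in X^*$ and $\eps>0$. In this case $W\cup\{0\}$ is weakly compact. Conversely, the closed span of a weakly compact set is generated by a weakly null set \cite{AL}.

\section{Basic notions on skeletons and Asplund sets}

A \textit{projectional skeleton} on a Banach space $Z$ is a family $(P_s)_{s\in\Gamma}$ of bounded projections, indexed by a directed set, with the following properties:
\begin{itemize}
\item the ranges $P_sZ$ are separable and cover $Z$;
\item $P_sP_t=P_tP_s=P_s$ for $s\le t$;
\item each increasing sequence $(s_n)$ has a supremum $s$, and $P_sZ=\overline{\bigcup_nP_{s_n}Z}$.
\end{itemize}
The \textit{induced subspace} is $D=\bigcup_sP_s^*Z^*$. We use the following facts, for which see \cite{Kubis} and \cite[Section 1]{Kskel}.
\begin{enumerate}
\item[(F1)] $D$ is norming and contains the weak$^*$ closures of its countable subsets.
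\item[(F2)] After an equivalent renorming, and after passing to a cofinal subskeleton which induces the same $D$, one has $\|P_s\|\le1$ for every $s$.
\item[(F3)] $Z$ is Plichko if and only if it has a skeleton of pairwise commuting projections. An induced subspace which is contained in a $\Sigma$-subspace is equal to it.
\end{enumerate}

For a bounded set $A\subset Z$ and $p\in Z^*$ put $|p|_A=\sup_{a\in A}|p(a)|$. We say that $A$ is an \textit{Asplund set} if every nonempty bounded subset of $Z^*$ has nonempty relatively weak$^*$ open subsets of arbitrarily small $|\cdot|_A$-diameter. Adding one vector to $A$ preserves this property. By the Namioka--Phelps theorem (see \cite{Fabian}), the unit ball of an Asplund space is an Asplund set, and hence so is the closure of its image under any operator. Therefore every Asplund generated subspace of $Z$ is the closed span of a closed absolutely convex Asplund set.

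In this section and the next we fix a Banach space $Z$, a projectional skeleton $(P_s)_{s\in\Gamma}$ on $Z$ with $\|P_s\|\le1$, its induced subspace $D$, and a closed absolutely convex Asplund set $A\subset Z$. We put
\[
D_1=\bigcup\{\overline{C}^{\,w^*}:\ C\subset D,\ |C|\le\omega_1\}.
\]
This is a linear subspace which contains the weak$^*$ closures of its countable subsets.

Let $\theta$ be a sufficiently large regular cardinal. By a \textit{model} we mean an elementary submodel of $H(\theta)$ having as elements the normed space $Z$, the skeleton with its directed index set, and $A$. A model $M$ is \textit{large} if $\omega_1\subset M$. Countable elements of a model are subsets of it. For a large model the same holds for elements of cardinality $\omega_1$.

A \textit{chain} is an increasing transfinite sequence of models in which unions are taken at limit stages. A model of cardinality $\omega_1$ is the union of a chain of countable models. A large model of greater cardinality is the union of a chain of large models of smaller cardinality.

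For a model $M$ the set $\Gamma\cap M$ is directed. By \cite[Lemma 11]{Kubis}, the formula $P_Mz=\lim_{s\in\Gamma\cap M}P_sz$ defines a projection of norm at most one onto the closure of $\bigcup_{s\in\Gamma\cap M}P_sZ$. Its standard properties are listed below.

\begin{lem}\label{PM}
Let $M$ and $N$ be models.
\begin{enumerate}[$(a)$]
\item $P_MZ=\overline{Z\cap M}$. If $M\subset N$, then $P_MP_N=P_NP_M=P_M$.
\item For every chain $(M_\alpha)$ and $z\in Z$, the map $\alpha\mapsto P_{M_\alpha}z$ is norm continuous.
\item $P_M^*$ fixes the points of $D\cap M$. If $M$ is large, it fixes those of $D_1\cap M$.
\item If $|M|\le\omega_1$, then $P_M^*Z^*\subset D_1$.
\end{enumerate}
\end{lem}

\begin{proof}
By elementarity, each $z\in Z\cap M$ lies in $P_sZ$ for some $s\in M$, and for $s\in\Gamma\cap M$ the set $P_sZ\cap M$ is dense in $P_sZ$. This identifies the range. Taking limits gives $P_sP_N=P_NP_s=P_s$ for $s\in\Gamma\cap N$, and a second limit completes $(a)$.

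If $\delta$ is a limit ordinal, the operators $P_{M_\alpha}$, $\alpha<\delta$, converge pointwise to the identity on $Z\cap M_\delta$, hence on its closure. Since $P_{M_\alpha}=P_{M_\alpha}P_{M_\delta}$, we get $(b)$.

If $d\in D\cap M$, then $d=P_s^*d$ for some $s\in M$, so $P_M^*d=d$. If $M$ is large, a functional in $D_1\cap M$ lies in the weak$^*$ closure of some $C\subset D$ with $C\in M$ and $|C|\le\omega_1$. Then $C\subset M$, and $(c)$ follows. Finally, $P_M^*p$ is the weak$^*$ limit of $(P_s^*p)_{s\in\Gamma\cap M}$, which gives $(d)$.
\end{proof}

The next two lemmata are familiar arguments about $[0,\omega_1]$, as in \cite{DG}, moved up by one cardinal.

\begin{lem}\label{copy}
If $p\in Z^*\setminus D_1$, then the set $\{P_M^*p: M\text{ is a model}\}$, with the weak$^*$ topology, contains a copy of $[0,\omega_2]$.
\end{lem}

\begin{proof}
By Lemma \ref{PM}$(d)$, $P_M^*p\ne p$ whenever $|M|\le\omega_1$. Hence we can build a chain $(M_\alpha)_{\alpha\le\omega_2}$ such that, for $\alpha<\omega_2$, we have $|M_\alpha|\le\omega_1$ and there is $z_\alpha\in Z\cap M_{\alpha+1}$ with $P_{M_\alpha}^*p(z_\alpha)\ne p(z_\alpha)$. For $\beta>\alpha$ we have $P_{M_\beta}^*p(z_\alpha)=p(z_\alpha)$. So the continuous map $\alpha\mapsto P_{M_\alpha}^*p$ is injective.
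\end{proof}

\begin{lem}\label{nocopy}
The set of points of $\R^I$ whose support has cardinality at most $\omega_1$ contains no copy of $[0,\omega_2]$.
\end{lem}

\begin{proof}
Let $\varphi$ be a continuous map of $[0,\omega_2]$ into this set. Each coordinate of $\varphi$ is constant near $\omega_2$. We can therefore choose $\alpha_0<\alpha_1<\dots<\omega_2$ so that, for $\beta\ge\alpha_{n+1}$, the point $\varphi(\beta)$ agrees with $\varphi(\omega_2)$ on the supports of $\varphi(\omega_2)$ and of $\varphi(\alpha_n)$. Let $\delta=\sup_n\alpha_n<\omega_2$. Then $\varphi(\delta)=\lim_n\varphi(\alpha_n)$ agrees with $\varphi(\omega_2)$ on all these supports, and both points vanish elsewhere. Thus $\varphi$ is not injective.
\end{proof}

We need two properties of Asplund sets. For the unit ball of an Asplund space, the first is a form of the fact which underlies the projections in the dual, see \cite{FG,Kubis,CF}.

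\begin{lem}\label{dense}
Let $M$ be a model, $p\in B_{Z^*}$ and $\eps>0$. Then $|p-q|_{A\cap M}\le\eps$ for some $q\in B_{Z^*}\cap M$.
\end{lem}

\begin{proof}
We may assume that $\eps$ is rational. Put $K_0=B_{Z^*}$. Obtain $K_{\beta+1}$ from $K_\beta$ by removing all relatively open sets of $|\cdot|_A$-diameter at most $\eps$, and take intersections at limit stages. These compact sets are eventually empty. By compactness, for each nonempty closed $F\subset B_{Z^*}$ there is a largest $\beta$ with $F\cap K_\beta\neq\emptyset$. We call it the rank of $F$.

Among the closed sets $F\in M$ which contain $p$, choose one of least rank $\beta$. The compact set $F\cap K_\beta$ misses $K_{\beta+1}$, so it has a finite $\eps$-net $q_1,\dots,q_n\in B_{Z^*}$ for $|\cdot|_A$. By elementarity we can take $q_1,\dots,q_n\in M$.

Suppose that no $q_i$ is as required. Then there are $a_1,\dots,a_n\in A\cap M$ and a rational $r>\eps$ such that $p$ belongs to
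\[
F'=\{x^*\in F:\ |(x^*-q_i)(a_i)|\ge r\text{ for }i=1,\dots,n\}.
\]
This set is closed, belongs to $M$ and misses $K_\beta$, against the choice of $F$.
\end{proof}

The second property, and the way it is used in Proposition \ref{comm}, were suggested by the theorem of Baumgartner and Taylor \cite{BT} that a closed unbounded family of countable subsets of $\omega_2$ has at least continuum many members.

\begin{lem}\label{stat}
Let $A'\subset Z$ be an Asplund set, let $S\subset\omega_2$, and let $a_\alpha\in A'$ for $\alpha\in S$. Let $(q_\delta)_{\delta\in E}$ be a bounded family in $Z^*$ indexed by a stationary set $E\subset\omega_2$. Then for every $\eps>0$ there are $q\in Z^*$ and a stationary set $E'\subset E$ such that
\[
|q_\delta(a_\alpha)-q(a_\alpha)|<\eps\qquad\text{for all }\delta\in E'\text{ and }\alpha\in S\cap\delta .
\]
\end{lem}

\begin{proof}
Let $B$ be a closed ball of $Z^*$ containing the family, with the weak$^*$ topology. Let $L$ be the set of those $q\in B$ for which $\{\delta\in E:q_\delta\in U\}$ is stationary for every neighbourhood $U$ of $q$. If $F\subset B$ is closed and disjoint from $L$, a finite covering shows that $\{\delta\in E:q_\delta\in F\}$ is nonstationary. In particular $L\ne\emptyset$.

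Choose $q\in L$ and a closed neighbourhood $U$ of $q$ in $B$ such that $U\cap L$ has $|\cdot|_{A'}$-diameter less than $\eps$. For $\alpha\in S$ the closed set
\[
F_\alpha=\{x^*\in U:\ |(x^*-q)(a_\alpha)|\ge\eps\}
\]
misses $L$. So there is a closed unbounded set $H_\alpha\subset\omega_2$ with $q_\delta\notin F_\alpha$ for $\delta\in E\cap H_\alpha$. Take for $E'$ the intersection of the stationary set $\{\delta\in E:q_\delta\in U\}$ with the diagonal intersection of the sets $H_\alpha$.
\end{proof}

\section{Characterization of Asplund generated Plichko spaces}

Our main result is the following.

\begin{thm}\label{main}
For an Asplund generated Banach space $X$ consider the properties:
\begin{enumerate}[$(i)$]
\item $X$ is Plichko;
\item $X$ is isomorphic to a subspace of a Plichko space;
\item $X$ is generated by at most $\omega_1$ weakly compact sets;
\item $B_{X^*}$ contains no copy of $[0,\omega_2]$.
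\end{enumerate}
They are related as follows.
\begin{enumerate}[$(1)$]
\item Each of them implies the next.
\item If $(iv)$ holds, then every projectional skeleton on $X$ induces a $\Sigma$-subspace.
\end{enumerate}
In particular, $X$ is Plichko if and only if it has a projectional skeleton and satisfies $(iv)$.
\end{thm}

Both parts rest on the following condition on the objects fixed in Section 2:
\begin{equation}\label{star}\tag{$*$}
\begin{gathered}
\text{for all $p\in B_{Z^*}$ and $z\in Z$ there is $q\in D_1\cap B_{Z^*}$}\\
\text{which agrees with $p$ on $A\cup\{z\}$.}
\end{gathered}
\end{equation}
We first derive \eqref{star} from commutativity. Then we use it to decompose $\overline{\spanne}\,A$.

\begin{prop}\label{comm}
If the skeleton is commutative, then \eqref{star} holds.
\end{prop}

\begin{proof}
Fix $p$ and $z$, and let $A'=A\cup\{z\}$. By Lemma \ref{PM}$(d)$ it suffices to find a model $N$ of cardinality $\omega_1$ such that $P_N^*p$ and $p$ agree on $A'$. Suppose that there is none. Then we can build a chain $(N_\alpha)_{\alpha<\omega_2}$ of models of cardinality $\omega_1$ and vectors $a_\alpha\in A'\cap N_{\alpha+1}$ such that, writing $P_\alpha=P_{N_\alpha}$,
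\[
p(u_\alpha)\ne0,\qquad\text{where}\quad u_\alpha=a_\alpha-P_\alpha a_\alpha=(P_{\alpha+1}-P_\alpha)a_\alpha .
\]

We claim that, for each $s\in\Gamma$, we have $P_su_\alpha=0$ for all but countably many $\alpha$. Let $y\in Z$ and $\eta>0$. Only finitely many $\alpha$ satisfy $\|(P_{\alpha+1}-P_\alpha)y\|>\eta$, since an increasing sequence of such ordinals would violate Lemma \ref{PM}$(b)$ at its supremum. It follows that all but countably many of the operators $P_{\alpha+1}-P_\alpha$ vanish on the separable space $P_sZ$. Each $P_\alpha$ is a pointwise limit of projections of the skeleton, so it commutes with $P_s$. Hence $P_su_\alpha=(P_{\alpha+1}-P_\alpha)P_sa_\alpha$, which proves the claim.

The vector $P_\alpha a_\alpha$ is the limit of a sequence in $Z\cap N_\alpha$. If $\cf(\alpha)=\omega_1$, this sequence lies in $N_\gamma$ for some $\gamma<\alpha$, and then $P_\alpha a_\alpha=P_\gamma P_\alpha a_\alpha=P_\gamma a_\alpha$. By Fodor's lemma there are $\gamma<\omega_2$, $\eps>0$ and an unbounded set $S\subset\omega_2$ such that
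\[
u_\alpha=a_\alpha-P_\gamma a_\alpha\quad\text{and}\quad|p(u_\alpha)|>2\eps\qquad(\alpha\in S).
\]

The set $E=\{\delta<\omega_2:\cf(\delta)=\omega_0,\ \sup(S\cap\delta)=\delta\}$ is stationary. For $\delta\in E$ choose a countable set $C_\delta\subset S\cap\delta$ cofinal in $\delta$, and $s(\delta)\in\Gamma$ such that $P_{s(\delta)}u_\alpha=u_\alpha$ for all $\alpha\in C_\delta$. Put
\[
q_\delta=p\circ P_{s(\delta)}\circ(\mathrm{Id}-P_\gamma).
\]
Then $\|q_\delta\|\le2$, and $q_\delta(a_\alpha)=p(P_{s(\delta)}u_\alpha)$ for $\alpha\in S$. Consequently:
\begin{itemize}
\item $|q_\delta(a_\alpha)|>2\eps$ for $\alpha\in C_\delta$;
\item $q_\delta(a_\alpha)=0$ for all but countably many $\alpha\in S$.
\end{itemize}

Take $q$ and $E'$ from Lemma \ref{stat}, and let $R=\{\alpha\in S:|q(a_\alpha)|\ge\eps\}$. For $\delta\in E'$ the first property gives $C_\delta\subset R$, and the second shows that $R\cap\delta$ is countable. As $E'$ is unbounded, $R$ is an unbounded subset of $\omega_2$ all of whose bounded subsets are countable. This is impossible, because the first $\omega_1$ elements of $R$ form a bounded set.
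\end{proof}

From now on let $X=\overline{\spanne}\,A$, and for a model $N$ let $X_N=\overline{\spanne}(A\cap N)$.

\begin{lem}\label{inv}
Assume \eqref{star} and let $N$ be a large model.
\begin{enumerate}[$(a)$]
\item $P_NA=\overline{A\cap N}$. In particular $P_NA\subset A$ and $P_NX=X_N$.
\item For all $p\in B_{Z^*}$ and $\eps>0$ there is $q\in D_1\cap B_{Z^*}\cap N$ such that
\[
|P_N^*p-q|_A=|p-q|_{A\cap N}\le\eps.
\]
\end{enumerate}
\end{lem}

\begin{proof}
$(a)$ The inclusion $\supset$ is clear. Let $a\in A$ and suppose that $r=\dist(P_Na,A\cap N)>0$. Pick $z\in Z\cap N$ with $\|z-P_Na\|<r/3$, and a rational $t\in(r/3,2r/3)$. By elementarity $\dist(z,A)=\dist(z,A\cap N)>t$. The Hahn--Banach theorem gives $q\in B_{Z^*}$ with $q(z)-\sup_Aq>t$. By \eqref{star} there is such a $q$ in $D_1$, and by elementarity there is one in $D_1\cap N$. Then $P_N^*q=q$, and we reach the contradiction
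\[
t<q(z)-q(a)=q(z-P_Na)<r/3.
\]

$(b)$ Take $q$ from Lemma \ref{dense}. By \eqref{star} and elementarity we can replace it by an element of $D_1\cap B_{Z^*}\cap N$ with the same values on $A$. Then $P_N^*p-q=P_N^*(p-q)$, and $(a)$ applies.
\end{proof}

Thus the projections given by large models are shrinking with respect to $A$, in the sense of $(b)$ below. This allows an induction on the pattern of the known proofs for WLD spaces, see \cite{OSV,Fabian}.

\begin{lem}\label{chain}
Assume \eqref{star}. Let $(N_\alpha)_{\alpha\le\kappa}$ be a chain of large models, and put $Q_\alpha=P_{N_{\alpha+1}}-P_{N_\alpha}$ for $\alpha<\kappa$.
\begin{enumerate}[$(a)$]
\item $Q_\alpha A\subset2A$.
\item For all $p\in Z^*$ and $\eps>0$, the set $\{\alpha<\kappa:|Q_\alpha^*p|_A>\eps\}$ is finite.
\item If $G_\alpha$ is a linearly dense subset of $X_{N_\alpha}$ for each non-limit $\alpha$, then $G_0\cup\bigcup_{\alpha<\kappa}Q_\alpha G_{\alpha+1}$ is a linearly dense subset of $X_{N_\kappa}$.
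\end{enumerate}
\end{lem}

\begin{proof}
Assertion $(a)$ follows from Lemma \ref{inv}$(a)$, since $A$ is absolutely convex.

In $(b)$ we may assume $\|p\|\le1$. Suppose that the set contains a strictly increasing sequence with supremum $\delta\le\kappa$. Lemma \ref{inv}$(b)$ gives $q\in D_1\cap N_\delta$ with $|P_{N_\delta}^*p-q|_A\le\eps/2$. We have $q\in N_\alpha$ for some term $\alpha$ of the sequence, and then $Q_\alpha^*q=0$ by Lemma \ref{PM}$(c)$. Since $P_{N_\delta}Q_\alpha=Q_\alpha$, for every $a\in A$ we obtain
\[
|p(Q_\alpha a)|=|(P_{N_\delta}^*p-q)(Q_\alpha a)|\le\eps,
\]
a contradiction.

The closed span $V$ of the set in $(c)$ lies in $X_{N_\kappa}$ by Lemma \ref{inv}$(a)$. We check by induction that $X_{N_\alpha}\subset V$. The initial and limit steps are immediate. If $x\in X_{N_{\alpha+1}}$, then $x=P_{N_\alpha}x+Q_\alpha x$ with $P_{N_\alpha}x\in X_{N_\alpha}$ and $Q_\alpha x\in V$.
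\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(1)$]
The implication $(i)\Rightarrow(ii)$ is trivial.

$(ii)\Rightarrow(iii)$. By (F2) and (F3) we may assume that we are in the above setting, with $X=\overline{\spanne}\,A\subset Z$ and a commutative skeleton. Then \eqref{star} holds by Proposition \ref{comm}. We prove by induction on $|N|$ that for every large model $N$ there are weakly null sets $W_\xi^N\subset A$, $\xi<\omega_1$, which generate $X_N$. A model $N\supset A$ then gives $(iii)$.

If $|N|=\omega_1$, take the singletons of $A\cap N$. Otherwise write $N=N_\kappa$, where $\kappa=|N|$ and $(N_\alpha)_{\alpha\le\kappa}$ is a chain of large models with $|N_\alpha|<\kappa$ for $\alpha<\kappa$. Put
\[
W_\xi^N=W_\xi^{N_0}\cup\bigcup_{\alpha<\kappa}\tfrac12Q_\alpha W_\xi^{N_{\alpha+1}}.
\]
By Lemma \ref{chain}$(a)$ and $(c)$, these sets lie in $A$ and generate $X_N$. Each piece of the union is weakly null. Given $p$ and $\eps$, Lemma \ref{chain}$(b)$ shows that only finitely many pieces contain a vector $w$ with $|p(w)|>\eps$. Hence $W_\xi^N$ is weakly null.

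$(iii)\Rightarrow(iv)$. The space $X$ has a linearly dense subset $G$ which is the union of $\omega_1$ weakly null sets. The map $p\mapsto(p(g))_{g\in G}$ embeds $B_{X^*}$ into $\R^G$, and all supports have cardinality at most $\omega_1$. So Lemma \ref{nocopy} applies.
\end{proof}

For the second part we have to show that $D$ is invariant under the adjoint projections given by large models.

\begin{lem}\label{Dinv}
Suppose that $X=Z$ and $D_1=X^*$. Let $N$ be a large model and $d\in D$. Then $P_N^*d$ is the weak$^*$ limit of a sequence in $D\cap N$. In particular $P_N^*d\in D$.
\end{lem}

\begin{proof}
Condition \eqref{star} holds trivially. Assume $\|d\|\le1$ and fix a rational $\eps>0$. Lemma \ref{inv}$(b)$ gives $q\in B_{X^*}\cap N$ with $|P_N^*d-q|_A=|d-q|_{A\cap N}\le\eps$.

For every $C\subset A$ with $|C|\le\omega_1$ there is $e\in D\cap B_{X^*}$ with $|e-q|_C\le\eps$. Indeed, otherwise elementarity would give a counterexample $C\in N$. But then $C\subset A\cap N$, and $e=d$ works.

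We can therefore choose recursively large models $M_0\subset M_1\subset\cdots$ of cardinality $\omega_1$, with $q\in M_0$, and functionals $e_k\in D\cap B_{X^*}\cap M_{k+1}$ such that $|e_k-q|_{A\cap M_k}\le\eps$. Let $M=\bigcup_kM_k$ and let $e$ be a weak$^*$ cluster point of $(e_k)$. By (F1), $e\in D\cap B_{X^*}$. The operator $P_M^*$ fixes $q$ and all the $e_k$, so it fixes $e$ as well. Lemma \ref{inv}$(a)$, applied to $M$, yields
\[
|e-q|_A=|e-q|_{P_MA}=|e-q|_{A\cap M}\le\eps .
\]

Since $q\in N$, by elementarity there is $e'\in D\cap B_{X^*}\cap N$ with $|e'-q|_A\le\eps$. Hence $|P_N^*d-e'|_A\le2\eps$. Taking $\eps=1/n$ we get a bounded sequence in $D\cap N$ which converges to $P_N^*d$ on the linearly dense set $A$. The last assertion follows from (F1).
\end{proof}

\begin{prop}\label{sigma}
If $X=Z$ and $D_1=X^*$, then $D$ is a $\Sigma$-subspace.
\end{prop}

\begin{proof}
We prove by induction on $|N|$ that for every large model $N$ there is a linearly dense set $G_N\subset X_N$ on which each $d\in D$ is countably supported. For $N\supset A$ this gives $D\subset\Sigma(G_N)$, and equality follows from (F3). Note that $X_N=P_NX=\overline{X\cap N}$.

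Let $|N|=\omega_1$. Write $N$ as the union of a chain $(M_\alpha)_{\alpha<\omega_1}$ of countable models, and put
\[
G_N=(X\cap M_0)\cup\bigcup_{\alpha<\omega_1}(P_{M_{\alpha+1}}-P_{M_\alpha})(X\cap M_{\alpha+1}).
\]
By induction on $\alpha$, the closed span of $G_N$ contains every $P_{M_\alpha}X$, so it equals $X_N$. Let $d\in D$. The sequence provided by Lemma \ref{Dinv} lies in some $M_\beta$. Hence $P_N^*d$ is fixed by $P_{M_\alpha}^*$ for all $\alpha\ge\beta$, and it vanishes on the pieces of $G_N$ with $\alpha\ge\beta$. The remaining pieces form a countable set, and $d$ agrees with $P_N^*d$ on $G_N$.

Let $|N|=\kappa>\omega_1$. Write $N=N_\kappa$ for a chain of large models with $|N_\alpha|<\kappa$ for $\alpha<\kappa$, and put
\[
G_N=G_{N_0}\cup\bigcup_{\alpha<\kappa}Q_\alpha G_{N_{\alpha+1}}.
\]
This set is linearly dense in $X_N$ by Lemma \ref{chain}$(c)$. Let $d\in D$. By Lemma \ref{chain}$(b)$ and the linear density of $A$, we have $Q_\alpha^*d=0$ for all but countably many $\alpha$. By Lemma \ref{Dinv}, every $Q_\alpha^*d$ belongs to $D$, so it is countably supported on $G_{N_{\alpha+1}}$. Therefore $d$ is countably supported on $G_N$.
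\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, $(2)$]
Property $(iv)$ does not depend on the choice of an equivalent norm. By (F2) we may thus assume that we are in the above setting, with $Z=X$. Lemma \ref{copy} and $(iv)$ give $D_1=X^*$, and Proposition \ref{sigma} applies. The final assertion of the theorem follows from $(1)$, $(2)$, (F1) and (F3).
\end{proof}

The cardinal $\omega_1$ in $(iii)$ is optimal, because $C([0,\omega_1])$ is an Asplund Plichko space which is not weakly compactly generated. Up to quotients, $(iii)$ is in fact the only restriction on such spaces.

\begin{cor}\label{quot}
A Banach space is a quotient of an Asplund Plichko space if and only if it is Asplund and is generated by at most $\omega_1$ weakly compact sets.
\end{cor}

\begin{proof}
Both properties pass to quotients, so Theorem \ref{main} gives the necessity. Conversely, let the Asplund space $X$ be generated by weakly null sets $W_\xi$, $\xi<\omega_1$. Let $Y$ be the closed span in $C([0,\omega_1],X)$ of
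\[
G=\{1_{(\beta,\omega_1]}\cdot w:\ \xi\le\beta<\omega_1,\ w\in W_\xi\}.
\]
The functionals $f\mapsto p(f(\eta))$, with $p\in B_{X^*}$ and $\eta<\omega_1$, are countably supported on $G$ and form a $1$-norming set. So $Y$ is $1$-Plichko.

A separable subspace of $Y$ embeds into some $C([0,\beta],X_0)$ with $\beta<\omega_1$ and $X_0\subset X$ separable. The dual $\ell_1([0,\beta],X_0^*)$ of this space is separable, so $Y$ is Asplund. Finally, each $x\in X$ lies in the closed span of $\bigcup_{\xi\le\beta}W_\xi$ for some $\beta<\omega_1$, and then $1_{(\beta,\omega_1]}\cdot x\in Y$. Thus evaluation at $\omega_1$ maps $Y$ onto $X$.
\end{proof}

\begin{remark}\label{sharp}
Both parts of Theorem \ref{main} fail for general Banach spaces. The space $\ell_1(\omega_2)$ is Plichko and does not satisfy $(iv)$.

Next, let $T$ be the non-Valdivia tree of height $\omega_1+2$ from \cite{S1}. The indicators of the wedges $V_t=\{s\in T:s\ge t\}$, with $t$ on a non-limit level, are linearly dense in $C(T)$. A measure is nonzero on only countably many wedges of each level, so $C(T)$ satisfies $(iv)$ by Lemma \ref{nocopy}. It is even Plichko \cite{S2}. However, the projectional skeleton coming from a retractional skeleton on $T$ does not induce a $\Sigma$-subspace, since $T$ is not Valdivia.
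\end{remark}

\begin{problem}
Does Theorem \ref{main} hold for all subspaces of Asplund generated spaces?
\end{problem}

\section{Radon--Nikod\'ym compacta and duals of Asplund spaces}

We refer to \cite{KM,Kubis} for retractional skeletons, of which we need only the following. Every Valdivia compactum has one. If $(r_s)_{s\in\Gamma}$ is a retractional skeleton on $K$, then $\bigcup_sr_s(K)$ is dense in $K$, and $P_sf=f\circ r_s$ defines a projectional skeleton on $C(K)$. We also recall that $C(K)$ is $1$-Plichko when $K$ is Valdivia \cite[Theorem 5.2]{Ksurvey}.

\begin{thm}\label{RN}
Let $K$ be a Radon--Nikod\'ym compactum.
\begin{enumerate}[$(1)$]
\item Suppose that $C(K)$ embeds into a Plichko space, as happens when $K$ is a continuous image of a Valdivia compactum. Then $K$ embeds into a product of $\omega_1$ Eberlein compacta, and it contains no copy of $[0,\omega_2]$.
\item $K$ is Valdivia if and only if it has a retractional skeleton and contains no copy of $[0,\omega_2]$.
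\end{enumerate}
\end{thm}

\begin{proof}
$(1)$ By Theorem \ref{main}, $C(K)$ is generated by weakly null sets $W_\xi$, $\xi<\omega_1$. The map $x\mapsto(w(x))_{w\in W_\xi}$ sends $K$ continuously onto a weakly compact subset of $c_0(W_\xi)$, and these maps together separate the points of $K$. The last assertion follows from Lemma \ref{nocopy}.

$(2)$ The necessity follows from $(1)$. For the sufficiency, let $Z=C(K)$ with the skeleton $P_sf=f\circ r_s$, and let $A$ be a linearly dense, closed, absolutely convex Asplund set in $Z$. We identify $K$ with the set of Dirac measures. Each $P_s^*$ maps $K$ into $K$, hence so does each $P_M^*$. Since $K$ contains no copy of $[0,\omega_2]$, Lemma \ref{copy} gives $K\subset D_1$.

We show that every Radon probability $\mu$ belongs to $D_1$. Fix $\eps>0$, and take a maximal disjoint family of compact sets of positive measure and of $|\cdot|_A$-diameter less than $\eps$. It is countable, say $(F_n)$. Suppose that its union does not have full measure. Then the complement contains a compact set $F$ of positive measure. The support of $\mu|_F$ has a nonempty relatively open subset of diameter less than $\eps$. This subset contains a compact set of positive measure, against maximality.

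Picking $x_n\in F_n$, we obtain a probability $\nu=\sum_n\mu(F_n)\delta_{x_n}\in D_1$ with $|\mu-\nu|_A\le\eps$. So $\mu$ is the weak$^*$ limit of a sequence in $D_1$, and $\mu\in D_1$.

Hence $D_1=C(K)^*$, and Proposition \ref{sigma} gives $D=\Sigma(G)$ for a linearly dense set $G$. The map $x\mapsto(g(x))_{g\in G}$ embeds $K$ into $\R^G$ and sends the dense set $\bigcup_sr_s(K)\subset D$ to countably supported points.
\end{proof}

In particular, a Radon--Nikod\'ym compactum $K$ with a retractional skeleton is Valdivia as soon as $C(K)$ is Plichko. For trees, the corresponding result of \cite{S2} needs $C(T)$ to be $1$-Plichko, as the tree in Remark \ref{sharp} shows. We can now solve \cite[Problem 1]{Kweb}.

\begin{cor}\label{scat}
A compact space embeds into a scattered Valdivia compactum if and only if it is scattered and embeds into a product of $\omega_1$ Eberlein compacta. In particular, no scattered Valdivia compactum contains a copy of $[0,\omega_2]$.
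\end{cor}

\begin{proof}
Theorem \ref{RN}$(1)$ gives the necessity and the last assertion. Conversely, let $L\subset\prod_{\xi<\omega_1}c_0(I_\xi)$ be scattered and compact for the pointwise topology. For $x\in L$ and $\beta\le\omega_1$, let $x|\beta$ be obtained from $x$ by replacing the components with index $\xi\ge\beta$ by zero. The map $(x,\beta)\mapsto x|\beta$ is continuous on $L\times[0,\omega_1]$, because each interval $(\xi,\omega_1]$ is clopen. Its range $K$ is therefore a scattered compactum containing $L$. The points $x|\beta$ with $\beta<\omega_1$ are countably supported and dense in $K$, so $K$ is Valdivia.
\end{proof}

We turn to dual spaces. For an ordinal $\eta$, the \textit{long James space} $J(\eta)$ consists of the continuous functions $f:[0,\eta]\to\R$ with $f(0)=0$ for which the norm
\[
\|f\|=\sup\Big\{\Big(\sum_{i=1}^n|f(\alpha_i)-f(\alpha_{i-1})|^2\Big)^{1/2}:\ \alpha_0<\dots<\alpha_n\le\eta\Big\}
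\]
is finite. Let $Y(\eta)\subset J(\eta)^*$ be the closed span of the evaluations at successor ordinals. Edgar \cite{Edgar} proved that $J(\eta)$ is canonically isometric to $Y(\eta)^*$, and that both $J(\eta)$ and $J(\eta)^*$ have the Radon--Nikod\'ym property.

\begin{thm}\label{dual}
There is an Asplund space $Y$ of density $\omega_2$ whose dual is not Plichko. Moreover, none of the spaces $Y,Y^*,Y^{**},\dots$ is isomorphic to a subspace of a Plichko space.
\end{thm}

\begin{proof}
Let $Y=Y(\omega_2)$. By Edgar's results, $Y$ and $Y^*=J(\omega_2)$ are Asplund. The evaluations at the points of $[0,\omega_2]$ form a copy of this interval in $B_{Y^{**}}$. The map $\alpha\mapsto1_{(\alpha,\omega_2]}$ is an injection of $[0,\omega_2]$ into $B_{Y^*}$. It is weak$^*$ continuous, since its composition with the evaluation at $\beta+1$ is the indicator of the clopen set $[0,\beta]$.

By Theorem \ref{main}$(1)$, neither $Y$ nor $Y^*$ embeds into a Plichko space. Every higher dual contains one of them. Finally, $Y$ is spanned by $\omega_2$ vectors at mutual distance at least one, so its density is $\omega_2$.
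\end{proof}

The density cannot be lowered. If an Asplund space has density at most $\omega_1$, then so does its dual, and a space of such density with a projectional skeleton is Plichko \cite{Kubis}.

\section{Banach spaces with Valdivia dual unit ball}

The dual unit ball of a $1$-Plichko space is Valdivia. Kalenda \cite{Kball} disproved the converse by a renorming of the Plichko space $C([0,\omega_1])$. Here we show that the converse also fails isomorphically. The gluing along an almost disjoint family used below follows the idea by which Plichko and Yost \cite{PY} obtained a space with the Radon--Nikod\'ym property and without the separable complementation property. The new point concerns the dual ball.

\begin{thm}\label{ball}
There is a Banach space $X$ of density $\omega_1$ such that $B_{X^*}$ is Valdivia and some separable subspace of $X$ lies in no separable complemented subspace. In particular, $X$ has no projectional skeleton and is not Plichko.
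\end{thm}

\begin{proof}
Fix finite-dimensional spaces $E_n\subset F_n$ such that every projection of $F_n$ onto $E_n$ has norm greater than $n$. After a small perturbation of the norms we may assume that each $F_n^*$ is strictly convex. Let $E\subset F$ be the $\ell_2$-sums of the $E_n$ and of the $F_n$. Let $\mathcal A$ be an almost disjoint family of $\omega_1$ infinite subsets of $\omega_0$. For $a\in\mathcal A$ put
\[
Z_a=\{y\in F:\ y(n)\in E_n\text{ for }n\notin a\}.
\]
Define $X$ as the quotient of $(\sum_{a\in\mathcal A}Z_a)_{\ell_1}$ by the closed subspace of those $(y_a)$ for which all $y_a$ belong to $E$ and $\sum_ay_a=0$.

The natural maps $j_a:Z_a\to X$ have the same restriction $j$ to $E$. There are also operators of norm one
\[
\sigma:X\to F,\qquad\pi:X\to\Big(\sum_{a\in\mathcal A}Z_a/E\Big)_{\ell_1},
\]
which send the class of $(y_a)$ to $\sum_ay_a$ and to $(y_a+E)_a$, respectively. Since $\pi$ is onto, $X$ has density exactly $\omega_1$.

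We first prove that $B_{X^*}$ is Valdivia. This ball is the subspace of $\prod_aB_{Z_a^*}$ formed by the families $(z_a^*)$ whose members have a common restriction $e^*$ to $E$. Each functional on $E_n$ has a unique norm preserving extension to $F_n$. By uniqueness and compactness, this extension depends continuously on the functional. Applying it in the coordinates $n\in a$, we get a weak$^*$ continuous map $s_a:B_{E^*}\to B_{Z_a^*}$ such that $s_a(e^*)$ extends $e^*$.

Consider the continuous injection
\[
(z_a^*)_a\longmapsto\big(e^*,\,(z_a^*-s_a(e^*))_a\big).
\]
Evaluating its components on fixed countable dense subsets of $E$ and of the spaces $Z_a$, we obtain an embedding of $B_{X^*}$ into a power of $\R$. The families with $z_a^*=s_a(e^*)$ for all but finitely many $a$ are dense in $B_{X^*}$, and their images are countably supported. So $B_{X^*}$ is Valdivia.

Now suppose that $P$ is a projection of $X$ onto a separable subspace containing $jE$. The range of $\pi P$ is supported by a countable set $\mathcal B\subset\mathcal A$. Choose $b\in\mathcal A\setminus\mathcal B$. Since $Z_b$ is reflexive, $\pi Pj_b(B_{Z_b})$ is weakly compact. A weakly compact subset of an $\ell_1$-sum has uniformly small tails, as otherwise a gliding hump would produce in it a sequence equivalent to the basis of $\ell_1$. Hence there is a finite set $\mathcal F\subset\mathcal B$ such that
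\[
\sum_{a\notin\mathcal F}\|(\pi Pj_bz)_a\|\le\tfrac12\|z\|\qquad(z\in Z_b).
\]

Let $n$ belong to the infinite set $b\setminus\bigcup\mathcal F$. Regard $F_n$ as a subspace of $Z_b$, and define $U:F_n\to F_n$ by $Uz=(\sigma Pj_bz)(n)$. Then $\|U\|\le\|P\|$ and $U$ is the identity on $E_n$. If $(y_a)$ represents $Pj_bz$, then $Uz=\sum_ay_a(n)$, and $y_a(n)\in E_n$ for $a\in\mathcal F$. Therefore
\[
\dist(Uz,E_n)\le\sum_{a\notin\mathcal F}\dist(y_a,E)\le\tfrac12\|z\|.
\]
Since $U$ fixes $E_n$, it follows that
\[
\dist(Uz,E_n)\le\tfrac12\dist(z,E_n),\qquad\|Uz-z\|\le(\|P\|+1)\dist(z,E_n).
\]
Thus $\|U^{k+1}-U^k\|\le2^{-k}(\|P\|+1)$ for $k\ge0$. The powers of $U$ converge to a projection of $F_n$ onto $E_n$ of norm at most $2\|P\|+3$. For large $n$ this is a contradiction.

Finally, in a space with a projectional skeleton every separable subspace lies in the range of one of the projections. So $X$ has no such skeleton.
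\end{proof}

A space $X$ with Valdivia dual unit ball embeds into the Plichko space $C(B_{X^*})$. If $X$ is moreover Asplund, Theorem \ref{main} shows that it is generated by $\omega_1$ weakly compact sets, and that it is Plichko as soon as it has a projectional skeleton. The space constructed above is not Asplund, which leaves the following question.

\begin{problem}
Is every Asplund space with Valdivia dual unit ball Plichko?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AL} D. Amir, J. Lindenstrauss, \textit{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.
\bibitem{Aviles} A. Avil\'es, \textit{The number of weakly compact sets which generate a Banach space}, Israel J. Math. 159 (2007), 189--204.
\bibitem{BT} J. E. Baumgartner, A. D. Taylor, \textit{Saturation properties of ideals in generic extensions. I}, Trans. Amer. Math. Soc. 270 (1982), 557--574.
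\bibitem{CF} M. C\'uth, M. Fabian, \textit{Rich families and projectional skeletons in Asplund WCG spaces}, J. Math. Anal. Appl. 448 (2017); arXiv:1603.09480.
\bibitem{DG} R. Deville, G. Godefroy, \textit{Some applications of projective resolutions of identity}, Proc. London Math. Soc. 67 (1993), 183--199.
\bibitem{Edgar} G. A. Edgar, \textit{A long James space}, in: Measure Theory, Oberwolfach 1979, Lecture Notes in Math. 794, Springer, 1980, 31--37.
\bibitem{Fabian} M. Fabian, \textit{G\^ateaux Differentiability of Convex Functions and Topology. Weak Asplund Spaces}, Wiley, 1997.
\bibitem{FG} M. Fabian, G. Godefroy, \textit{The dual of every Asplund space admits a projectional resolution of the identity}, Studia Math. 91 (1988), 141--151.
\bibitem{HRST} P. H\'ajek, T. Russo, J. Somaglia, S. Todor\v{c}evi\'c, \textit{An Asplund space with norming Marku\v{s}evi\v{c} basis that is not weakly compactly generated}, Adv. Math. 392 (2021); arXiv:2007.14201.
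\bibitem{Ksurvey} O. Kalenda, \textit{Valdivia compact spaces in topology and Banach space theory}, Extracta Math. 15 (2000), 1--85.
\bibitem{Kbidual} O. Kalenda, \textit{Valdivia compacta and biduals of Asplund spaces}, in: General Topology in Banach Spaces, Nova Science, 2001.
\bibitem{Kord} O. Kalenda, \textit{M-bases in spaces of continuous functions on ordinals}, Colloq. Math. 92 (2002), 179--187.
\bibitem{Kball} O. Kalenda, \textit{A new Banach space with Valdivia dual unit ball}, Israel J. Math. 131 (2002), 139--147.
\bibitem{Kskel} O. Kalenda, \textit{Projectional skeletons and Markushevich bases}, Proc. London Math. Soc. 120 (2020); arXiv:1805.11901.
\bibitem{Kweb} O. Kalenda, \textit{Open problems}, \url{https://www.karlin.mff.cuni.cz/~kalenda/asc/problems.htm}.
\bibitem{Kubis} W. Kubi\'s, \textit{Banach spaces with projectional skeletons}, J. Math. Anal. Appl. 350 (2009), 758--776.
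\bibitem{KM} W. Kubi\'s, H. Michalewski, \textit{Small Valdivia compact spaces}, Topology Appl. 153 (2006), 2560--2573.
\bibitem{OSV} J. Orihuela, W. Schachermayer, M. Valdivia, \textit{Every Radon--Nikod\'ym Corson compact space is Eberlein compact}, Studia Math. 98 (1991), 157--174.
\bibitem{PY} A. Plichko, D. Yost, \textit{The Radon--Nikod\'ym property does not imply the separable complementation property}, J. Funct. Anal. 180 (2001), 481--487.
\bibitem{RS} T. Russo, J. Somaglia, \textit{Banach spaces of continuous functions without norming Markushevich bases}, arXiv:2305.11737.
\bibitem{S1} J. Somaglia, \textit{New examples of non-commutative Valdivia compact spaces}, arXiv:1703.05655.
\bibitem{S2} J. Somaglia, \textit{On compact trees with the coarse wedge topology}, arXiv:1803.11107.
\bibitem{Stegall} C. Stegall, \textit{More facts about conjugate Banach spaces with the Radon--Nikod\'ym property. II}, Acta Univ. Carolin. Math. Phys. 32 (1991), 47--54.
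\end{thebibliography}

\end{document}
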